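\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\init}{\mathsf{init}}
\newcommand{\acc}{\mathsf{acc}}
\newcommand{\TCMC}{\textsc{Tree-Chained Multicolour Clique}}

\title{On the Characterisations of XALP and its First Complete Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The class XALP is defined by non-deterministic Turing machines that have a
stack, $f(k)\log n$ work space and $f(k)n^{O(1)}$ time. Bodlaender, Groenland,
Jacob, Pilipczuk and Pilipczuk gave three characterisations of this class by
alternating machines, and proved that \TCMC{} is complete for it.

We derive all of this from one recursion, in the style of Savitch's theorem.
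It rests on the fact that a well-bracketed sequence, cut anywhere into three
pieces, can be regrouped into three well-bracketed pairs. The shape of the
recursion does not depend on the run being verified, so no computation tree
has to be balanced. The proof is self-contained.
\end{abstract}

\section{Introduction}

Many problems on graphs of treewidth $k$ are solved by dynamic programming with
tables of size $n^{f(k)}$. Bodlaender, Groenland, Jacob, Pilipczuk and
Pilipczuk~\cite{BGJPP} introduced the class XALP to describe the complexity of
such problems, and its list of complete problems is still
growing~\cite{BHO,RB}. The main result of~\cite{BGJPP}, from which its other
completeness results are derived, has two parts:
\begin{itemize}
\item XALP, which is defined by stack machines, coincides with three classes
defined by alternating machines, in one of which the computation tree is a
subdivided binary tree of logarithmic depth (Theorem~\ref{thm:equiv});
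\item \TCMC{} is XALP-complete under parameterized logspace reductions
(Theorem~\ref{thm:complete}).
\end{itemize}
In this paper, we give a simpler proof of both parts.

The difficulty is that the pattern of pushes and pops varies from run to run,
while a reduction must output one tree without knowing the run. For a machine
without a stack, Savitch's recursion~\cite{Savitch} gives a fixed tree: guess
the middle configuration and verify the two halves. We do the same with a
\emph{pair} of walks in the configuration graph whose stack operations, taken
together, cancel. Halving one of the walks gives three walks, and
Lemma~\ref{lem:three} regroups these into three pairs of the same kind. We halve
the first and the second walk in turn, until only single steps remain.

\subparagraph*{Earlier proofs}
The proof in~\cite{BGJPP} has three stages, of which the first two follow
Ruzzo~\cite{Ruzzo}. The stack machine is first simulated by an alternating
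machine. A second alternating machine then balances the computation tree of the
first. It guesses $\frac13$--$\frac23$ separators and subtree sizes, keeps a
configuration as advice, and distinguishes cases according to the ancestor
relation. Finally, its transitions are encoded in a graph, by a gadget that
follows the work tape head from block to block. Our recursion replaces both
simulations. It also removes the need for the gadget, because the edges of our
tree only copy data and transitions occur only at the leaves.

The closest earlier argument is that of Niedermeier and Rossmanith~\cite{NR},
who pass directly from stack machines to circuits of logarithmic depth;
see~\cite{Ven,MRV} for other routes to such circuits. Our pairs of walks are
their \emph{paths with a gap}, in the form used by Kintali~\cite{Kintali}, who
recasts their method as repeated squaring. They too split a computation into
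three parts. However, they treat paths with and without a gap by separate
decomposition lemmas and keep track of lengths. The cut has to be located
within the nesting structure of the run, at a place where the length crosses a
threshold. We bound the lengths of the two walks separately, which lets us cut
at a midpoint whatever the stack does there. One relation then suffices, no
lengths are guessed or stored, and there is no separator argument.

Several other ingredients are borrowed. Divide and conquer on pairs of factors
of a well-bracketed word was used by von Braunm\"uhl and Verbeek~\cite{BV} for
input-driven automata, where the input determines the stack heights.
Lemma~\ref{lem:three} is a version for stacks of the familiar fact that a
triangle in a tree is a tripod. Proving hardness by labelling a tree of fixed
shape goes back at least to Gottlob, Leone and Scarcello~\cite{GLS}; see
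also~\cite{ACLPT,PW}. The division of the work tape into blocks, the routine
inclusions, the membership proofs and the reductions in
Corollary~\ref{cor:csp} are as in~\cite{BGJPP}. We include these arguments, so
no result from the papers above is assumed.

\subparagraph*{Paper overview}
Section~\ref{sec:def} fixes the machine models. Section~\ref{sec:equiv} contains
the recursion and the characterisations of XALP. Section~\ref{sec:complete}
turns the recursion into a reduction, and Section~\ref{sec:concl} closes with
some remarks.

\section{Definitions}\label{sec:def}

Throughout, $n\ge2$ is the size of an instance and $k$ is its parameter. We write
$\log n$ for $\lceil\log_2 n\rceil$. The letters $f$ and $g$ stand for computable
functions with positive integer values.

\subsection{Machines, classes and reductions}

A machine has a read-only input tape and a work tape. An \emph{alternating
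machine} can make non-deterministic steps and \emph{universal}
(co-non-deterministic) steps, the latter with exactly two successors. A run of
such a machine is a \emph{computation tree}, which follows one successor at each
non-deterministic step and both successors at each universal step. It accepts if
all its leaves accept.

A \emph{stack machine} is a non-deterministic machine with an initially empty
stack, which does not count towards its space. Each transition pushes a
specified symbol, pops a specified symbol, or leaves the stack alone. A
transition that pops $s$ can be taken only if $s$ is on top. The machine can
inspect the top by popping and pushing it, and can test for emptiness with a
bottom marker. XALP is the class of parameterized problems solved by stack
machines in time $f(k)n^{O(1)}$ and space $f(k)\log n$, for some $f$.

Resource bounds apply to all runs. The proofs are unchanged if one only asks
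that each yes-instance has some accepting run within the bounds.

A \emph{pl-reduction} maps each instance to an equivalent instance with
parameter at most $g(k)$, and is computable in space $g(k)+O(\log n)$, for some
$g$. Completeness refers to these reductions.

\subsection{From runs to walks}\label{sec:walks}

Fix a stack machine $M$ for a problem in XALP, and an instance. Let
$N=f(k)n^{O(1)}$ and $S=f(k)\log n$ be the time and space bounds. We may assume
that $M$ has one accepting state, and that before entering it $M$ empties its
stack, erases its work tape and rewinds its heads.

A \emph{configuration} consists of a state, the two head positions and the
contents of the $S$ work cells. It contains no information about the stack. Let
$\init$ and $\acc$ be the initial and the accepting configuration. The
\emph{configuration graph} has an arc from $a$ to $b$ for each transition that
takes $a$ to $b$ when the stack is disregarded. A walk in this graph may have
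length zero.

A sequence of arcs or transitions, not necessarily a walk, is \emph{balanced} if
its stack operations can be carried out in order, starting and ending with the
empty stack. Thus $M$ accepts if and only if there is a balanced walk from
$\init$ to $\acc$, and in that case there is one of length at most $N$.

\section{Characterisations of XALP by alternating machines}\label{sec:equiv}

In this section, we prove the first part of the main result.

\begin{theorem}[\cite{BGJPP}]\label{thm:equiv}
For a parameterized problem, the following are equivalent. Each item asks for
some $f$, and for a machine that solves the problem in space $f(k)\log n$.
\begin{enumerate}
\item\label{i:stack} There is a stack machine that runs in time $f(k)n^{O(1)}$;
that is, the problem is in XALP.
\item\label{i:size} There is an alternating machine whose computation trees have
at most $f(k)n^{O(1)}$ nodes.
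\item\label{i:shape} There is an alternating machine whose computation trees are
binary trees of depth $O(\log n)+f(k)$ with every edge subdivided
$f(k)n^{O(1)}$ times.
\item\label{i:alt} There is an alternating machine whose computation trees have
at most $f(k)n^{O(1)}$ nodes, and $O(\log n)+f(k)$ universal steps on every path
from the root to a leaf.
\end{enumerate}
\end{theorem}

Only the implication \ref{i:stack} $\Rightarrow$ \ref{i:shape} needs an idea,
which is the following lemma.

\begin{lemma}\label{lem:three}
Let $u,v,w$ be sequences of arcs. Then $uvw$ is balanced if and only if we can
write $u=u_1u_2$, $v=v_1v_2$ and $w=w_1w_2$, with empty parts allowed, so that
\[
u_2v_1,\qquad v_2w_1,\qquad u_1w_2
\]
are all balanced.
\end{lemma}

\begin{proof}
A balanced sequence can be carried out on top of any stack, and restores that
stack. So if the three sequences are balanced, then so is
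$uvw=u_1\,(u_2v_1)\,(v_2w_1)\,w_2$.

Conversely, carry out the balanced sequence $uvw$. Let $h$ be the least height
of the stack during $v$, counting the moments at which $v$ starts and ends. Cut
$v$ at a moment of height $h$, cut $u$ at its last moment of height $h$, and cut
$w$ at its first moment of height $h$. The height starts and ends at $0$ and
changes by at most one per step. Hence these moments exist, and between the cuts
in $u$ and $w$ the height is at least $h$. The bottom $h$ symbols are untouched
in that period, and at each of the three cuts they form the whole stack.
Therefore $u_2v_1$ and $v_2w_1$ are balanced, and omitting both leaves the
balanced sequence $u_1w_2$.
\end{proof}

A \emph{balanced pair for $(a,b;c,d)$} consists of a walk from $a$ to $b$ and a
walk from $c$ to $d$ such that the first followed by the second is a balanced
sequence. The pair is \emph{$i$-short} if the first walk has length at most
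$2^{\lceil i/2\rceil}$ and the second has length at most
$2^{\lfloor i/2\rfloor}$.

We define relations $B_0,B_1,\dots$ on configurations. Let $B_0(a,b;c,d)$ hold
if there is a $0$-short balanced pair for $(a,b;c,d)$, that is, one in which
each walk has at most one arc. Let $B_{i+1}(a,b;c,d)$ hold if there are
configurations $m,p,q,r$ such that
\begin{equation}\label{eq:rule}
\begin{aligned}
&B_i(p,m;m,q)\ \wedge\ B_i(q,b;c,r)\ \wedge\ B_i(a,p;r,d)
  &&\text{if $i$ is even,}\\
&B_i(p,b;c,q)\ \wedge\ B_i(q,m;m,r)\ \wedge\ B_i(a,p;r,d)
  &&\text{if $i$ is odd.}
\end{aligned}
\end{equation}
Here $m$ stands for the midpoint of the first or the second walk, and $p,q,r$
for the three cuts of Lemma~\ref{lem:three}.

\begin{lemma}\label{lem:rec}
If $B_i(a,b;c,d)$ holds, then there is a balanced pair for $(a,b;c,d)$. If there
is an $i$-short balanced pair for $(a,b;c,d)$, then $B_i(a,b;c,d)$ holds.
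\end{lemma}

\begin{proof}
Both statements hold for $i=0$ by definition. For the step from $i$ to $i+1$,
consider six walks with the following endpoints:
\[
\begin{array}{llll}
a\xrightarrow{u_1}p\xrightarrow{u_2}m,\quad&
m\xrightarrow{v_1}q\xrightarrow{v_2}b,\quad&
c\xrightarrow{w_1}r\xrightarrow{w_2}d\quad&\text{if $i$ is even,}\\[2pt]
a\xrightarrow{u_1}p\xrightarrow{u_2}b,&
c\xrightarrow{v_1}q\xrightarrow{v_2}m,&
m\xrightarrow{w_1}r\xrightarrow{w_2}d&\text{if $i$ is odd.}
\end{array}
\]
In both cases, the three terms of~\eqref{eq:rule} list the endpoints of the
pairs $(u_2,v_1)$, $(v_2,w_1)$ and $(u_1,w_2)$.

Suppose that $B_{i+1}(a,b;c,d)$ holds. By induction, there are six such walks for
which the three pairs are balanced. Put $u=u_1u_2$, $v=v_1v_2$ and $w=w_1w_2$. By
Lemma~\ref{lem:three}, $uvw$ is balanced. The required pair is $(uv,w)$ if $i$ is
even, and $(u,vw)$ if $i$ is odd.

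Now take an $(i+1)$-short balanced pair for $(a,b;c,d)$. If $i$ is even, halve
its first walk and write the pair as $(uv,w)$. If $i$ is odd, halve its second
walk and write the pair as $(u,vw)$. (The halves differ in length by at most
one.) Either way,
\[
|u|\le2^{\lceil i/2\rceil}\qquad\text{and}\qquad
|v|,|w|\le2^{\lfloor i/2\rfloor}.
\]
Lemma~\ref{lem:three} cuts $u,v,w$ into six walks as above, which form three
balanced pairs. The second walk of each pair is a part of $v$ or $w$, so all
three pairs are $i$-short. By induction, \eqref{eq:rule} holds.
\end{proof}

Put $D=2\log N$. An accepting run of length at most $N$, paired with the empty
walk at $\acc$, is a $D$-short balanced pair for $(\init,\acc;\acc,\acc)$.
Conversely, any balanced pair for this tuple concatenates to a balanced walk
from $\init$ to $\acc$. So Lemma~\ref{lem:rec} gives
\begin{equation}\label{eq:accept}
M\text{ accepts}\iff B_D(\init,\acc;\acc,\acc).
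\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:equiv}]
We show \ref{i:stack} $\Rightarrow$ \ref{i:shape} $\Rightarrow$ \ref{i:alt}
$\Rightarrow$ \ref{i:size} $\Rightarrow$ \ref{i:stack}.

\smallskip\noindent\textbf{\ref{i:stack} $\Rightarrow$ \ref{i:shape}.}
An alternating machine computes $S$ and $D$ and evaluates~\eqref{eq:accept} in
$D$ rounds. It stores the current index and the current four arguments. In each
round it guesses $m,p,q,r$ and makes two universal steps. The outcomes $00$,
$01$, $10$, $11$ select the first, second, third and again the third term
of~\eqref{eq:rule}, and the machine continues with that term. At the end it
tests $B_0$ directly from the transition table of $M$.

The machine stores a constant number of configurations and counters, so it uses
space $g(k)\log n$ for some $g$. Every path has exactly
$2D=O(\log n+\log f(k))$ universal steps, with at most $g(k)n^{O(1)}$ other steps
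before, between and after them. We pad these stretches to a common length with
idle steps. Each computation tree is then a subdivision of the complete binary
tree of depth $2D$ with one extra edge above its root, as required.

\smallskip\noindent\textbf{\ref{i:shape} $\Rightarrow$ \ref{i:alt}
$\Rightarrow$ \ref{i:size}.}
A binary tree of depth $O(\log n)+f(k)$ has at most $2^{f(k)}n^{O(1)}$ edges, and
subdividing creates no branching nodes. This gives the first implication. The
second just drops a condition.

\smallskip\noindent\textbf{\ref{i:size} $\Rightarrow$ \ref{i:stack}.}
A stack machine traverses a computation tree depth first, making the
non-deterministic choices as it goes. At a universal step, it pushes one
successor configuration and continues with the other. At a rejecting leaf it
rejects. At an accepting leaf it pops a configuration and continues from there,
or accepts if none is left. It spends time $g(k)n^{O(1)}$ per node of the tree
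and uses space $g(k)\log n$, for some $g$.
\end{proof}

\section{XALP-completeness of Tree-Chained Multicolour Clique}
\label{sec:complete}

The second part of the main result concerns the following problem.

\medskip\noindent\fbox{\begin{minipage}{0.96\textwidth}
\TCMC\\
\textbf{Input:} A binary tree $T$, an integer $k$, and a graph $G$ whose vertices
are partitioned into classes $V_{t,j}$, for $t\in V(T)$ and $1\le j\le k$.\\
\textbf{Parameter:} $k$.\\
\textbf{Question:} Can one vertex be chosen from every class, so that the
vertices chosen from distinct classes $V_{t,j}$ and $V_{t',j'}$ are adjacent
whenever $t=t'$ or $tt'\in E(T)$?
\end{minipage}}\medskip

\begin{lemma}\label{lem:member}
\TCMC{} belongs to XALP.
\end{lemma}

\begin{proof}
An alternating machine descends $T$, making a universal step at each node with
two children. At a node $t$, it guesses a vertex from each $V_{t,j}$. It checks
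that these vertices are adjacent to each other and to those guessed at the
parent, and then discards the latter. This takes space $O(k\log n)$. Each node of
$T$ is handled once, so the computation tree has polynomial size and
Theorem~\ref{thm:equiv} applies.
\end{proof}

For hardness, take $M$ and an instance as in Section~\ref{sec:walks}. We first
write out the evaluation of~\eqref{eq:accept} as a labelled tree. Let $T$ be the
complete binary tree of depth $2D$, whose nodes are the bit strings of length at
most $2D$. A \emph{move} is a transition of $M$ or the empty move, which changes
nothing. A \emph{label} consists of eight configurations $a,b,c,d,m,p,q,r$ and two
moves $\sigma,\tau$. A labelling of the nodes of $T$ is \emph{valid} if it meets
the following conditions at the root, along the edges and at the leaves.
\begin{itemize}
\item[(R)] At the root, $(a,b,c,d)=(\init,\acc,\acc,\acc)$.
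\item[(E)] A node of odd depth has the same eight configurations as its parent.
At a node of depth $2(D-i)$, where $0\le i<D$, the last two bits select a term
of~\eqref{eq:rule} for this $i$, as in the proof of Theorem~\ref{thm:equiv}. The
tuple $(a,b,c,d)$ of the node equals the arguments of that term, read from the
label of its parent.
\item[(L)] At a leaf, $\sigma$ takes $a$ to $b$, $\tau$ takes $c$ to $d$, and
$\sigma\tau$ is balanced.
\end{itemize}
Moves as in (L) exist exactly when $B_0(a,b;c,d)$ holds, and every two levels of
(E) express one application of~\eqref{eq:rule}. By~\eqref{eq:accept}, a valid
labelling exists if and only if $M$ accepts.

There are too many labels to give each a vertex, so we cut them up. Divide the
work tape into $k'=f(k)$ blocks of $\log n$ cells. The \emph{header} of a label
consists of $\sigma$, $\tau$, and the states and head positions of all eight
configurations. The \emph{$j$th slice} of a label consists of its header and the
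$j$th blocks of its eight work tapes.

Each condition above is a conjunction of \emph{tests}, where a test looks only at
headers and at most one position of the work tapes. For (R) and (E), we test the
equalities state by state, head by head and cell by cell, and we do the same for
an empty move in (L). Whether $\sigma\tau$ is balanced depends only on the
header. Finally, a transition $\sigma$ takes $a$ to $b$ if and only if the
following tests succeed, and likewise for $\tau$.
\begin{itemize}
\item The states and head positions of $a$ and $b$, and the input symbol under
the input head of $a$, agree with $\sigma$. As the input is fixed, this depends
only on the header.
\item For each work cell: if it is under the work head of $a$, then it holds the
symbol read by $\sigma$ in $a$ and the symbol written by $\sigma$ in $b$.
Otherwise it holds the same symbol in both.
\end{itemize}
So for each test there is a $j$ such that the test involves only $j$th slices.

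We now define $G$. The class $V_{t,j}$ has a vertex for each possible $j$th slice
that fails none of the tests of (R) or (L) at $t$ that can be evaluated on it.
Two vertices from distinct classes $V_{t,j}$ and $V_{t',j'}$, with $t=t'$ or
$tt'\in E(T)$, are adjacent unless
\begin{itemize}
\item $t=t'$ and their headers differ, or
\item $tt'\in E(T)$, $j=j'$, and the two slices fail a test of (E) for this edge.
\end{itemize}

\begin{claim}\label{cl:correct}
The instance $(T,k',G)$ has a solution if and only if $T$ has a valid labelling.
\end{claim}

\begin{proof}
The slices of a valid labelling fail no test and have a common header at each
node, so they form a solution. Conversely, the $k'$ slices that a solution
chooses at a node have a common header, so they are the slices of one label.
This gives a labelling of $T$. It passes each test of (R) and (L) by the
definition of the classes, and each test of (E) by the definition of the edges.
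\end{proof}

A node of $T$, an index $j$ and a slice each take $O(\log n+\log f(k))$ bits. After
computing $f(k)$ and $D$, we can therefore list $T$, the vertices and the pairs of
vertices, and evaluate the tests on them, in space $g(k)+O(\log n)$ for some $g$.
The new parameter is $k'=f(k)$. Hence the construction is a pl-reduction, and
Lemma~\ref{lem:member} and Claim~\ref{cl:correct} give the theorem.

\begin{theorem}[\cite{BGJPP}]\label{thm:complete}
\TCMC{} is complete for XALP under pl-reductions.
\end{theorem}

The other hardness results of~\cite{BGJPP} follow from this theorem by reductions
between combinatorial problems, which are not affected by our change of proof.
We recall the first two, to complete the route from machines to treewidth. In
\textsc{Binary CSP}, every vertex of a graph must receive a value from its own
domain, and every edge specifies which pairs of values are allowed.
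\textsc{List Colouring} is the case in which exactly the pairs of distinct values
are allowed.

\begin{corollary}[\cite{BGJPP}]\label{cor:csp}
Parameterized by the width of a given tree decomposition, \textsc{Binary CSP} and
\textsc{List Colouring} are XALP-complete.
\end{corollary}

\begin{proof}
For membership, descend the decomposition as in Lemma~\ref{lem:member}. Store the
values in the current bag, guess those of new vertices, and check the edges
inside the bag. If a node has many children, branch to them by a sequence of
universal steps.

Given an instance of \TCMC, take a variable with domain $V_{t,j}$ for each class.
Require that variables at equal or adjacent nodes receive values that are
adjacent in $G$. This is an equivalent instance of \textsc{Binary CSP}. Putting
the variables of $t$ and of its parent in the bag of $t$ gives width at most
$2k-1$.

For \textsc{List Colouring}, keep the variables and their domains and delete the
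edges. For each forbidden pair $(\alpha,\beta)$ of values of variables $X,Y$, add
a common neighbour of $X$ and $Y$ with list $\{\alpha,\beta\}$. The domains are
disjoint, so this neighbour can be coloured unless $X$ receives $\alpha$ and $Y$
receives $\beta$. It goes in a new bag with $X$ and $Y$, attached to a bag that
contains both. Both constructions take logarithmic space.
\end{proof}

\section{Conclusions}\label{sec:concl}

Both theorems come from the recursion~\eqref{eq:rule}. Evaluating it gives the
alternating machine, and writing it out gives the reduction.
Lemmas~\ref{lem:three} and~\ref{lem:rec} use nothing about the size of a
configuration. With $f$ constant, Section~\ref{sec:equiv} thus also proves
Ruzzo's characterisation of stack machines that run in polynomial time and
logarithmic space.

We made no attempt to keep the polynomials small: for a machine that runs in time
$N$, the tree $T$ has $\Theta(N^4)$ nodes. Also, one run may correspond to many
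valid labellings, whereas the simulation of Niedermeier and Rossmanith~\cite{NR}
preserves the number of accepting runs. Neither point affects
Theorems~\ref{thm:equiv} and~\ref{thm:complete}, but they would matter for
fine-grained or counting versions of these results.

\end{document}
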